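\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\sr}{sr}
\newcommand{\Z}{\mathbb Z}
\newenvironment{clproof}{\trivlist\item[\hskip\labelsep\emph{Proof of the claim}.]\ignorespaces}{\hfill$\vartriangleleft$\endtrivlist}

\begin{document}

\title{Path degeneracy and nonrepetitive colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs of large girth in a class with sub-exponential expansion are path degenerate, and hence behave like forests for several coloring problems. We show that this fails for nonrepetitive colorings. We construct path degenerate graphs with arbitrarily large girth and arbitrarily large nonrepetitive chromatic number in two very sparse classes. The first class has queue number $2$, stack number $3$, and linear expansion. Thus the nonrepetitive chromatic number is bounded on $q$-queue graphs only for $q\le1$, and on $s$-stack graphs only for $s\le2$. The second class has expansion $O(\sqrt r\log^4r)$. Each construction gives a strong negative answer to Wood's question on nonrepetitive colorings of classes with linear, polynomial, or single exponential expansion.
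\end{abstract}
\maketitle

\section{Introduction}

A \emph{strict ear} of a graph is a path with distinct ends whose internal vertices have degree $2$. A graph is \emph{$p$-path degenerate} if it can be emptied by repeatedly deleting either a vertex of degree at most $1$ or the interior of a strict ear of length at least $p$. Lin and Ossona de Mendez \cite{LO} proved that, in a class with sub-exponential expansion, all graphs of large enough girth are $p$-path degenerate. They deduced optimal or nearly optimal bounds on the generalized arboricities, generalized acyclic indices, and weak coloring numbers of these graphs. Here we study a coloring problem that they do not consider.

A vertex coloring $\varphi$ is \emph{nonrepetitive} if there is no path $v_1\dots v_{2t}$ such that $\varphi(v_i)=\varphi(v_{t+i})$ for all $i\le t$. The \emph{nonrepetitive chromatic number} $\pi(G)$ is the least number of colors in such a coloring of $G$. It is bounded for paths \cite{Thue}, for graphs of bounded degree \cite{AGHR}, for graphs of bounded treewidth \cite{BV,KP}, and for graphs excluding a topological minor \cite{DEJWW}.

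We write $\nabla_r(G)$ for the largest edge density of a depth-$r$ minor of $G$. The \emph{expansion} of a class $\mathcal C$ is the function $r\mapsto\sup_{G\in\mathcal C}\nabla_r(G)$. Ne\v set\v ril, Ossona de Mendez, and Wood \cite{NOW} proved that classes with bounded $\pi$ have bounded expansion. The converse fails for the $o(\log n)$-subdivisions of $K_n$, whose expansion is super-exponential. Wood's survey singles out the following problem as probably the most important direction in the area.

\begin{problem}[{\cite[Section 7]{Wood}}]\label{pb:wood}
Is $\pi$ bounded on every class with linear, polynomial, or single exponential expansion?
\end{problem}

Two other conditions are shown in \cite{NOW} to imply bounded expansion: bounded queue number and bounded stack number. We know of no published result deciding whether either of them bounds $\pi$.

\subsection{Our results}

We first show that $\pi$ is unbounded even if all these restrictions are imposed together.

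\begin{restatable}{theorem}{ThmLin}\label{th:linear}
For all integers $p\ge2$ and $k\ge1$, there is a $p$-path degenerate graph $G$ with girth at least $3p$ such that
\begin{enumerate}[\rm(i)]
\item $G$ has a $2$-queue layout and a $3$-stack layout;
\item $\nabla_r(G)\le 2+\frac{4r+1}{p}$ for every integer $r\ge0$;
\item $\pi(G)>k$.
\end{enumerate}
\end{restatable}

A different construction goes well below the range of Problem~\ref{pb:wood}.

\begin{restatable}{theorem}{ThmSub}\label{th:sublinear}
There is a constant $c$ such that, for all integers $p\ge2$ and $k\ge1$, some $p$-path degenerate graph $G$ with girth at least $3p$ satisfies $\pi(G)>k$ and
\[
\nabla_r(G)\le c\sqrt r\,\log^4(r+1)\qquad\text{for every integer }r\ge1.
\]
\end{restatable}

Both constructions follow the scheme used in \cite[Theorem 1.3]{LO}. A dense obstruction is hidden behind long ears, and the length of the ears is calibrated so that the obstruction only appears at a depth where its density is allowed. For nonrepetitive colorings this is not enough, since the colors of a long ear can spell out the names of its ends. Our additional idea is to make each long path serve many obstructions at once, so that its colors say little about one of them.

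We do not know whether the exponent $1/2$ is optimal. A class whose expansion is bounded by a constant excludes a minor, and so has bounded $\pi$ by \cite{DEJWW}.

\begin{problem}
Is there a real $b>0$ such that $\pi$ is bounded on every class with expansion $O(r^b)$?
\end{problem}

\subsection{Applications}

\subsubsection*{Linear layouts}
Theorem~\ref{th:linear} determines exactly how many queues or stacks are compatible with a bound on $\pi$.

\begin{restatable}{corollary}{CorLay}\label{cor:layouts}
The nonrepetitive chromatic number is bounded on graphs with a $q$-queue layout if and only if $q\le1$. It is bounded on graphs with an $s$-stack layout if and only if $s\le2$.
\end{restatable}

\subsubsection*{Graphs of large girth}
In contrast with the parameters studied in \cite{LO}, no girth condition bounds $\pi$, even when the expansion is sublinear.

\begin{restatable}{corollary}{CorGirth}\label{cor:girth}
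There is a monotone class $\mathcal C$, with expansion $O(r^b)$ for every $b>1/2$, such that for every $g$ the graphs of $\mathcal C$ with girth at least $g$ have unbounded nonrepetitive chromatic number.
\end{restatable}

\subsection{Structure of the paper}
Section~\ref{sec:pre} fixes the notation and describes the effect of long ears on shallow minors. Theorems~\ref{th:linear} and~\ref{th:sublinear} are proved in Sections~\ref{sec:lin} and~\ref{sec:sub}, which are independent of each other. The corollaries are derived in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple unless stated otherwise. Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. A \emph{depth-$r$ minor} of $G$ is a graph $H$ obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$, called \emph{branch sets}. Its edge density is $|E(H)|/|V(H)|$. See \cite{Sparsity} for background.

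Given a linear order on $V(G)$, two edges $xy$ and $x'y'$ \emph{nest} if $x<x'<y'<y$, and \emph{cross} if $x<x'<y<y'$. A \emph{$q$-queue layout} consists of a vertex order and a partition of the edges into $q$ sets without nesting pairs. An \emph{$s$-stack layout} consists of a vertex order and a partition of the edges into $s$ sets without crossing pairs.

We denote by $G^{[p]}$ the graph obtained from $G$ by replacing every edge with a path of length $p$. These paths are strict ears, whence the following.

\begin{fact}\label{fact:ears}
For $p\ge2$, the graph $G^{[p]}$ is $p$-path degenerate and has girth at least $3p$.
\end{fact}

Let $G$ be a graph with a linear order on its vertices. For a vertex $v$, let $R_r(v)$ be the set of vertices $x<v$ joined to $v$ by a path of length at most $r$ whose internal vertices are larger than $v$. We put $\sr_r(G)=\max_v|R_r(v)|$. These are the sets that define the strong coloring numbers \cite{KY}, and the second half of the next proof is a standard argument about them (see \cite{Zhu}).

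\begin{lemma}\label{lem:reach}
For every ordered graph $G$ and all integers $p\ge1$ and $r\ge0$,
\[
\nabla_r(G^{[p]})\le\max\bigl\{2,\ \sr_{\lfloor(4r+1)/p\rfloor}(G)\bigr\}.
\]
\end{lemma}
\begin{proof}
Order $G^{[p]}$ by placing the subdivision vertices last. A subdivision vertex reaches at most two smaller vertices. An original vertex reaches only original vertices, along subdivided paths of $G$. Hence $\sr_{4r+1}(G^{[p]})$ is at most the right-hand side.

In a depth-$r$ minor of $G^{[p]}$, orient each edge towards the branch set with the smaller minimum. Let $B'$ be an out-neighbor of $B$, and let $v=\min B$. Some path of length at most $4r+1$ in $B\cup B'$ leads from $v$ to $\min B'$. Its first vertex smaller than $v$ lies in $B'\cap R_{4r+1}(v)$. So every out-degree is at most $\sr_{4r+1}(G^{[p]})$.
\end{proof}

We shall use one deep result, a case of the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson.

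\begin{theorem}[\cite{FK}]\label{th:FK}
For every $\varepsilon>0$ and every large enough $M$, each subset of $\{0,\dots,M-1\}^2$ with at least $\varepsilon M^2$ elements contains a set $\{s,s+D\}\times\{i,i+D\}$ with $D>0$.
\end{theorem}

\section{Two queues, three stacks, and linear expansion}\label{sec:lin}

\subsection{Translated paths in Cayley graphs}

Let $\Gamma$ be a finite abelian group and let $I$ be a finite set. A map $\gamma\colon I\to\Gamma$ is \emph{$\lambda$-biased} if $\bigl|\sum_{g\in I}\chi(\gamma(g))\bigr|\le\lambda|I|$ for every nontrivial character $\chi$ of $\Gamma$. This property is preserved by composition with a surjective homomorphism. The next lemma is the easy abelian case of a theorem of Alon and Roichman \cite{AR}.

\begin{lemma}\label{lem:bias}
For every integer $M\ge2$ and every $\lambda>0$, there exist $n\ge1$ and a $\lambda$-biased map $\gamma\colon\{0,1\}^n\to\Z_M^n$.
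\end{lemma}
\begin{proof}
Choose the values of $\gamma$ uniformly and independently. By Hoeffding's inequality for the real and imaginary parts of each character sum, the probability of failure is at most $4M^n\exp(-\lambda^22^n/8)$. This is less than $1$ for large $n$.
\end{proof}

Let $B(\Gamma,\gamma)$ be the bipartite multigraph whose two sides are copies of $\Gamma$, with an edge $(x,g)$ from $x$ on the left to $x+\gamma(g)$ on the right for each $(x,g)\in\Gamma\times I$. The group $\Gamma$ acts by translation on each side, and on the edges by $(x,g)+D=(x+D,g)$.

\begin{lemma}\label{lem:mixing}
Let $\gamma$ be $\lambda$-biased, and let $\mathcal R$ be a union of $T$ equivalence relations on the vertices of $B(\Gamma,\gamma)$. Then the proportion of edges whose ends are related by $\mathcal R$ differs by at most $2^T\lambda$ from the proportion of left--right pairs related by $\mathcal R$.
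\end{lemma}
\begin{proof}
Consider a set of left vertices of density $\alpha$ and a set of right vertices of density $\beta$. By Fourier expansion and Parseval's identity, the proportion of edges between them is within $\lambda\sqrt{\alpha\beta}$ of $\alpha\beta$ (the expander mixing lemma). Sum this over the classes of one equivalence relation. By the Cauchy--Schwarz inequality, the total error is at most $\lambda$. An intersection of equivalence relations is an equivalence relation, so the lemma follows by inclusion--exclusion.
\end{proof}

We use this to transfer Theorem~\ref{th:FK} to sparse Cayley graphs.

\begin{lemma}\label{lem:translate}
For every $\delta\in(0,1]$ there exist an odd integer $M\ge3$ and a real $\lambda>0$ with the following property. Let $Z\cong\Z_M$ be a subgroup of $\Gamma$, let $\gamma$ be $\lambda$-biased, and let $F$ contain a proportion at least $\delta$ of the edges of $B(\Gamma,\gamma)$.

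Then there exist $D\in Z\setminus\{0\}$ and a path $Q$ from a vertex $u$ to $u+D$ such that $Q$ followed by $Q+D$ is a path with all its edges in $F$.
\end{lemma}
\begin{proof}
Take $M$ odd and large enough for Theorem~\ref{th:FK} with $\varepsilon=\delta^2/8$, and put $\lambda=2^{-2^M}\delta/4$. For $D\in Z$, let $F_D$ be the spanning subgraph formed by the edges $e$ such that $e\in F$ and $e+D\in F$.

Call a set $X\subseteq Z$ \emph{large} if $|X|\ge\delta M/2$. For a large set $X$, write $u\approx_Xv$ if, for all distinct $i,j\in X$, the vertices $u+i$ and $v+i$ lie in the same component of $F_{j-i}$. This is an equivalence relation.

For an edge $e$, let $X(e)=\{i\in Z: e+i\in F\}$. The average size of $X(e)$ is at least $\delta M$, so $X(e)$ is large for a proportion at least $\delta/2$ of the edges. The ends of such an edge are related by $\approx_{X(e)}$. By Lemma~\ref{lem:mixing}, a proportion at least $\delta/4$ of all left--right pairs are related by some $\approx_X$. By averaging, there are a left vertex $x$ and a right vertex $y$ such that, for at least $\delta M/4$ elements $s\in Z$, we have $x+s\approx_{X_s}y$ for some large set $X_s$.

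There are at least $\delta^2M^2/8$ pairs $(s,i)$ with $i\in X_s$. Theorem~\ref{th:FK} gives $s$, $i$ and $D\ne0$ such that $i,i+D\in X_s\cap X_{s+D}$. Both $x+s+i$ and $x+s+i+D$ then lie in the component of $y+i$ in $F_D$.

So $F_D$ contains a path from some vertex $u$ to $u+D$. Let $Q$ be a shortest such path, over all $u$ on either side. The edges of $Q$ and $Q+D$ belong to $F$. If a vertex $v$ lies on both paths, then $v-D$ and $v$ lie on $Q$, and by minimality they are its ends. As $M$ is odd, we have $2D\neq0$, and therefore $v=u+D$.
\end{proof}

\subsection{The construction}

Fix $p\ge2$ and $k\ge1$, and put $\delta=k^{-8p}$. Take $M,\lambda$ from Lemma~\ref{lem:translate}, and then $n,\gamma$ from Lemma~\ref{lem:bias}. Let
\[
m=M^n\qquad\text{and}\qquad N=mn.
\]
We identify $\Z_M$ with $\{0,\dots,M-1\}$.

A \emph{wire} is a sequence $w=\bigl((\tau^1,g^1),\dots,(\tau^m,g^m)\bigr)$ with $\tau^i\in\Z_M^n$ and $g^i\in\{0,1\}^n$. Its \emph{left code} is the word
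\[
\tau^1_1,\dots,\tau^1_n,\ g^1,\ \tau^2_1,\dots,\tau^2_n,\ g^2,\ \dots,\ \tau^m_1,\dots,\tau^m_n,\ g^m.
\]
Its \emph{right code} is obtained by replacing each $\tau^i$ with $\tau^i+\gamma(g^i)$.

Let $h=(i-1)n+q$ with $i\in[m]$ and $q\in[n]$. Group the wires according to the prefix of their left code that ends at the entry $\tau^i_q$. The groups are the \emph{left hubs of level $h$}. The \emph{right hubs of level $h$} are defined in the same way from the right codes. If two hubs of the same side meet, then the one of higher level is contained in the other.

The graph $G_0$ has one vertex for each hub of each side and level, and one path $w_1\dots w_{6N}$ for each wire $w$. For every $h\in[N]$, we join $w_h$ to the left hub of level $h$ containing $w$, and we join $w_{5N+h}$ to the right hub of level $h$ containing $w$. Thus the two sides communicate only through the strict ears $w_N\dots w_{5N+1}$.

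\subsection{Expansion and layouts}

The value of $m$ was chosen so that these ears are long enough for the next lemma.

\begin{lemma}\label{lem:lin-reach}
The graph $G_0$ has an order such that $\sr_r(G_0)\le r+1$ for all $r$.
\end{lemma}
\begin{proof}
List the hubs by nondecreasing level, and then the vertices $w_j$ by nondecreasing $j$. The set $R_r(w_j)$ can only contain $w_{j-1}$ and the hubs adjacent to $w_j,\dots,w_{j+r-1}$, so it has at most $r+1$ elements.

Let $v$ be a hub of level $h=(i-1)n+q$, and let $P$ be a path witnessing that $x\in R_r(v)$. Then $x$ is a hub of level at most $h$, and the internal hubs of $P$ have level at least $h$.

If $r\le4N$, then all hubs of $P$ are on the same side. Hence all wires met by $P$ belong to $v$, and $x$ contains $v$. So $x$ is determined by its level, which lies between $h-r$ and $h-1$. This gives $|R_r(v)|\le r$.

Suppose that $r>4N$. Let $W$ be the set of wires whose first $i-1$ terms are those of the wires in $v$. A hub of level greater than $(i-1)n$ that meets $W$ is contained in $W$. Hence all wires met by $P$ belong to $W$, and $x$ meets $W$. There are at most $2(i-1)n+2nM^n\le4N$ such hubs of level at most $h$.
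\end{proof}

For the layouts, we sort the wires one bit at a time along the ears. This use of subdivision vertices goes back to Dujmovi\'c and Wood \cite{DW}.

\begin{lemma}\label{lem:layout}
The graph $G_0^{[p]}$ has a $2$-queue layout and a $3$-stack layout.
\end{lemma}
\begin{proof}
Call a set of edges between two ordered sets \emph{monotone} if it contains no edges $xy,x'y'$ with $x<x'$ and $y'<y$. Put each $w_j$ in layer $j$, and put a hub adjacent to $w_j$ in layer $j+1$. We first order the layers so that the edges between consecutive layers split into two monotone sets.

Let $<^L$ and $<^R$ be the orders on wires given by the lexicographic orders of left and right codes. The \emph{signature} of a wire is the string formed by the $N$ bits of $g^1,\dots,g^m$ and the $N$ bits telling which sums $\tau^i_q+\gamma(g^i)_q$ wrap around modulo $M$. On wires with a given signature, the right code is the left code translated by a fixed integer vector. So $<^L$ and $<^R$ agree on these wires.

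For $0\le t\le2N$, let $<^L_t$ compare the last $t$ bits of the signatures lexicographically, and break ties by $<^L$. Define $<^R_t$ likewise. Then $<^L_{2N}$ and $<^R_{2N}$ coincide. Moreover, $<^L_t$ and $<^L_{t-1}$ agree on the wires with a given value of the $t$-th bit from the end, and the same holds on the right.

Order the wire vertices by $<^L$ in layers $j\le N$, by $<^L_t$ in layer $N+1+t$, by $<^R_t$ in layer $5N+1-t$, and by $<^R$ in layers $j>5N+1$. The hubs of one side and level are intervals of $<^L$ or of $<^R$. Append them to their layer in the order of these intervals. For $N<j\le5N$, one bit of the signature splits the edges from layer $j$ to layer $j+1$ into two monotone sets. For the other values of $j$, the wire edges form one monotone set and the hub edges form another.

Now sort the edges between two consecutive layers by their first end, and then by their second end. Use this order on each of the $p-1$ new layers of subdivision vertices. Of the $p$ resulting steps between layers, the first $p-1$ are monotone, and the last splits into two monotone sets.

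Concatenate the layers. Edges of different steps do not nest, and neither do edges of a monotone set. So two queues suffice. Next, reverse every other layer. Edges of a monotone set no longer cross, and neither do edges of two distinct nonconsecutive steps. Since $p\ge2$, two consecutive steps comprise at most three monotone sets. We can therefore assign three stacks greedily, step by step.
\end{proof}

\subsection{Finding a repetition}

\begin{lemma}\label{lem:lin-rep}
We have $\pi(G_0^{[p]})>k$.
\end{lemma}
\begin{proof}
Consider a $k$-coloring of $G_0^{[p]}$. The path of a wire, together with its edges to hubs, forms a tree on $8N$ vertices in $G_0$. After subdivision this tree has at most $8pN$ vertices. The \emph{pattern} of the wire is the list of their colors, indexed by position in the tree. There are at most $\delta^{-N}$ patterns.

Choose a wire uniformly at random, and let $\omega$ be its pattern. Reveal its independent coordinates in the order $g^1,\tau^1_1,\dots,\tau^1_n,g^2,\tau^2_1,\dots$. By the chain rule for mutual information,
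\[
\sum_{i,q}\mathrm I(\omega;\tau^i_q\mid\text{earlier coordinates})\le\mathrm H(\omega)\le N\log(1/\delta).
\]
The sum has $N$ terms. So there exist $i$, $q$, and a value $\theta$ of the first $i-1$ terms of the wire such that, conditionally on $\theta$,
\begin{equation}\label{eq:entropy}
\mathrm H(\tau^i_q\mid\omega,g^i,\tau^i_1,\dots,\tau^i_{q-1})\ge\log(\delta M).
\end{equation}

Let $\gamma'$ consist of the first $q$ coordinates of $\gamma$, and let $B=B(\Z_M^q,\gamma')$. The vertices of $B$ correspond to the hubs of level $(i-1)n+q$ whose wires start with $\theta$. A wire starting with $\theta$ \emph{realizes} the edge $((\tau^i_1,\dots,\tau^i_q),g^i)$ of $B$. It provides a path between the two hubs that are the ends of this edge.

Let $Z=\{0\}^{q-1}\times\Z_M$. The $Z$-orbit of the realized edge is determined by $g^i,\tau^i_1,\dots,\tau^i_{q-1}$. In each $Z$-orbit of edges, select a largest subset that can be realized by wires with a common pattern, and fix one such wire for each selected edge. By \eqref{eq:entropy}, the average logarithm of the sizes of these subsets is at least $\log(\delta M)$. By concavity, their union $F$ contains a proportion at least $\delta$ of the edges of $B$.

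As $\gamma'$ is $\lambda$-biased, Lemma~\ref{lem:translate} gives a path in $F$ formed by $Q$ and $Q+D$. Replace each of its edges with the path provided by its wire. Distinct edges have distinct wires, so we obtain a path of $G_0^{[p]}$. An edge $e$ of $Q$ and its translate $e+D$ are traversed in the same direction, and their wires have the same pattern. After deletion of its last vertex, this path is repetitively colored.
\end{proof}

\ThmLin*
\begin{proof}
Take $G=G_0^{[p]}$, and apply Fact~\ref{fact:ears} and Lemmas~\ref{lem:reach}, \ref{lem:lin-reach}, \ref{lem:layout} and~\ref{lem:lin-rep}.
\end{proof}

\section{Sublinear expansion}\label{sec:sub}

\subsection{Definitions and basic facts}

A \emph{tree-ordered graph} is a graph together with a rooted tree on the same vertex set, such that one end of every edge is an ancestor of the other. We write $x\prec y$ if $x$ is a proper ancestor of $y$. Every vertex counts as a descendant of itself. For any linear extension of $\prec$, the set $R_r(v)$ consists of the proper ancestors of $v$ that can be reached from $v$ by a path of length at most $r$ through descendants of $v$. So $\sr_r$ does not depend on the extension.

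Suppose that the edges are labeled. The \emph{trace} of a path records, for each edge in turn, its label and whether it leads to an ancestor or to a descendant. A \emph{fork} is a pair of paths $P,Q$ with the same first vertex $c$ and the same trace, such that $P$ ends at a proper ancestor of $c$, while all other vertices of $P$ and all vertices of $Q$ are descendants of $c$. The two paths may overlap.

Two identical copies of a fork form a repetition. We obtain such copies by replication, as in the lower bound for star colorings in \cite{ACKKR}.

\begin{lemma}\label{lem:fork}
Let $H$ be a tree-ordered graph in which every edge labeling with $K$ labels has a fork. Then there is a tree-ordered graph $G$ such that $\sr_r(G)\le\sr_r(H)$ for all $r$, and $\pi(G^{[p]})>k$ whenever $k^{p+1}\le K$.
\end{lemma}
\begin{proof}
Let $J=K^{|E(H)|}+1$. The vertices of $G$ are the pairs $(v,\alpha)$, where $v\in V(H)$ and $\alpha$ is a word over $[J]$ whose length is the depth of $v$. Put $(u,\beta)\prec(v,\alpha)$ if $u\prec v$ and $\beta$ is a prefix of $\alpha$, and join these two vertices if moreover $uv\in E(H)$. The projection to $H$ maps paths to walks and is injective on the ancestors of any vertex. Hence $\sr_r(G)\le\sr_r(H)$.

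Given a $k$-coloring of $G^{[p]}$, label each edge of $G$ with the $p+1$ colors of its path, read from the ancestor. Working from the leaves to the root, we give each $(v,\alpha)$ a \emph{type}, which is a labeling of the edges of $H$ with an end among the descendants of $v$. For each child $v'$ of $v$, two of the $J$ children of $(v,\alpha)$ that project to $v'$ have the same type. Keep these two, and discard the others with their descendants. The type of $(v,\alpha)$ consists of the types of its kept children and the labels of its edges to ancestors. In the end, every remaining edge has the label given to its projection by the type of the root.

Let $P,Q$ be a fork of this labeling of $H$, where $P$ leads from $c$ to $a\prec c$. Fix a remaining copy $\hat a$ of $a$, and two remaining copies $c^1,c^2$ of $c$ that are descendants of $\hat a$. Lift $P$ to a path $P^i$ from $c^i$ to $\hat a$ by always using the first of the two kept children below $c^i$. Lift $Q$ to a path $Q^i$ from $c^i$ by always using the second. Then $Q^1\cup P^1\cup P^2\cup Q^2$ is a path.

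After subdivision, the four lifts have the same color sequence $b_0,\dots,b_t$. So the whole path reads $b_t\dots b_0\dots b_t\dots b_0\dots b_t$. Without its last vertex, it is repetitively colored.
\end{proof}

For $i\ge1$, let $M_i$ be twice the largest power of $2$ dividing $i$.

\begin{fact}\label{fact:ruler}
Let $I$ be a nonempty interval of positive integers, and let $\mu=\max_{i\in I}M_i$. Then $|I|<\mu$ and $\sum_{i\in I}M_i\le2\mu\log\mu$.
\end{fact}
\begin{proof}
The interval contains no multiple of $\mu$, so $|I|<\mu$. Each of the $\log\mu$ possible values $M$ occurs once among any $M$ consecutive indices. It therefore contributes at most $|I|+M\le2\mu$ to the sum.
\end{proof}

\subsection{The construction}

Fix an integer $d\ge7$, and put
\[
K=2^d,\qquad n=2^d-1,\qquad L=\Bigl\lfloor\frac n{5d}\Bigr\rfloor\ge2.
\]
Let $s=2^\sigma$ be the power of $2$ with $24d^2\le s<48d^2$.

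We define tree-ordered graphs $H_0,\dots,H_n$. Some of their vertices are called \emph{anchors}. Each $H_i$ has a set of \emph{exits} $(z;a_1,\dots,a_s)$, where $a_1\prec\dots\prec a_s\prec z$, the $a_j$ are anchors, and the \emph{end} $z$ is a leaf of the tree. To \emph{hang} a tree-ordered graph at an exit $e$ is to make its root a child of the end of $e$. The vertices of that graph, and all their future descendants, are said to lie \emph{behind} $e$.

The graph $H_0$ has vertices $a_1\prec c_1\prec\dots\prec a_s\prec c_s$ and edges $c_jc_{j+1}$. Its anchors are the $a_j$, and its only exit is $(c_s;a_1,\dots,a_s)$. Throughout the construction, every anchor $a$ has a unique child, denoted by $c(a)$.

For $i\in[n]$ and $M=M_i$, we build $H_i$ in three steps.
\begin{enumerate}[(1)]
\item In round $1$, take a copy of $H_{i-1}$. In each of the rounds $2,\dots,M$, hang a new copy of $H_{i-1}$ at every exit of every copy of the previous round. These copies are the \emph{parts} of $H_i$. A \emph{run} is a sequence $(e_1,\dots,e_M)$, where $e_1$ is an exit of the first part and $e_{q+1}$ is an exit of the part hung at $e_q$.
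\item For each run, hang at $e_M$ a new path $u_0\prec\dots\prec u_{2M^2}$, called a \emph{spine}. For each $q\in[M]$, join the end of $e_q$ to $u_{(M-q)M}$. These $2M^2+M$ edges form the \emph{comb} of the run.
\item For each run, concatenate the anchor lists of $e_1,\dots,e_M$, and cut the result into $s$ consecutive blocks of length $M$. Every choice of one anchor per block defines an exit of $H_i$ with end $u_{2M^2}$.
\end{enumerate}

Finally, we obtain $H$ from $H_n$ by adding, for each exit $(z;a_1,\dots,a_s)$ and each $j\in[s]$, an ear of length $L$ from $z$ to $a_j$. Its internal vertices, in order from $z$, form a chain hung at that exit.

From now on, a \emph{copy} is any copy of some $H_i$ created in this process, including $H_n$ itself. If a vertex outside a copy $C$ has an ancestor in $C$, then it lies behind exactly one exit of $C$. Vertices behind different exits of $C$ are incomparable, hence nonadjacent.

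\begin{fact}\label{fact:exit}
Let $xy$ be an edge with $x\prec y$, and let $C$ be a copy containing $x$ but not $y$. Then $y$ lies behind an exit of $C$ that lists $x$, as its end or as an anchor.
\end{fact}
\begin{proof}
If $x$ is not an anchor, then $xy$ joins the end of an exit of $C$ to a spine or an ear behind that exit. If $x$ is an anchor, then $y$ lies on an ear behind an exit of $H_n$ listing $x$. By step (3), this exit inherits $x$ from an exit of the part containing $x$, and $y$ lies behind that exit too. Repeat until $C$ is reached.
\end{proof}

\begin{fact}\label{fact:one}
An exit of a copy of $H_{j+\sigma}$ lists at most one anchor from any copy $C$ of $H_j$.
\end{fact}
\begin{proof}
We show by induction on $t\le\sigma$ that, in an exit of the copy of $H_{j+t}$ containing $C$, the anchors of $C$ have their positions in a dyadic interval of length $s/2^t$. This is clear for $t=0$. Only one exit of a run can list anchors of $C$, and concatenation preserves dyadic intervals. The length of the blocks is a power of $2$ and is at least $2$, so step (3) at least halves a dyadic interval of length at least $2$.
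\end{proof}

\subsection{Finding a fork}

Fix a labeling of $E(H)$ with $K$ labels, and consider a copy $C$. Let $z$ be the end of an exit of $C$, and let $a\prec z$ be an anchor of $C$. Following the path of the copy of $H_0$ containing $a$, and then one comb after another, gives a descending path from $c(a)$ to $z$ that contains no anchor. We denote its trace by $\omega(a,z)$. Two ends $z,z'\succ a$ \emph{agree up to} $a$ if $\omega(b,z)=\omega(b,z')$ for every anchor $b\preceq a$ of $C$.

A \emph{$t$-list} of $C$ is a tuple $(z;a_1,\dots,a_t)$, where $z$ is the end of an exit of $C$ and $a_1\prec\dots\prec a_t$ are anchors of $C$ that are ancestors of $z$. A set of $t$-lists is \emph{coherent} if any two distinct members satisfy the following: their anchor sequences differ, the two anchors at the first difference are comparable, and the two ends agree up to the smaller of these anchors.

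The next lemma shows that step (3) produces many coherent exits.

\begin{lemma}\label{lem:select}
Let $\mathcal G$ be a nonempty coherent set of $Mt$-lists. There is a coherent set $\mathcal F$ of $t$-lists with
\[
|\mathcal F|^M\ge(M!)^t\,|\mathcal G|,
\]
each of which is obtained from a member of $\mathcal G$ by keeping its end and one anchor from each of its $t$ consecutive blocks of length $M$.
\end{lemma}
\begin{proof}
We use induction on $t$. If $t=0$, then $|\mathcal G|=1$ and we take $\mathcal F=\mathcal G$.

Let $t\ge1$, and let $x=(x_1,\dots,x_M)$ range over the first blocks of the members of $\mathcal G$. Erasing $x$ from the members that start with $x$ gives a coherent set $\mathcal G_x$. By induction, it yields a set $\mathcal F_x$. For each nonempty prefix $y$ of a first block, let $\mathcal F[y]$ be a largest set $\mathcal F_x$ with $x$ extending $y$, and let $f(y)$ be its size.

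Fix $x$. Consider all prefixes of the form $y=(x_1,\dots,x_{q-1},a)$ with $q\in[M]$ and $a\preceq x_q$. Their last anchors $a$ are distinct and form a chain. For each such $y$, insert $a$ as the first anchor of every member of $\mathcal F[y]$. Let $\mathcal F^x$ be the set of all $t$-lists obtained in this way.

We check that $\mathcal F^x$ is coherent. This is clear for two members arising from the same prefix. Suppose that they arise from prefixes with last anchors $a\prec a'$, and let $q$ be the length of the first prefix. The two underlying members of $\mathcal G$ share their first $q-1$ anchors, and all their other anchors are descendants of $a$. Either these members are equal or the coherence of $\mathcal G$ applies. In both cases, their ends agree up to $a$.

It remains to choose $x$. We have $|\mathcal F^x|=\sum_{q=1}^M\ell_q(x)$, where
\[
\ell_q(x)=\sum_{a\preceq x_q}f(x_1,\dots,x_{q-1},a)
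\]
and the sum ranges over the prefixes that occur. Associate with $x$ the box
\[
\prod_{q=1}^M\bigl(\ell_q(x)-f(x_1,\dots,x_q),\ \ell_q(x)\bigr]\subseteq\mathbb R^M.
\]
Its volume is at least $|\mathcal F_x|^M$. These boxes are disjoint. Indeed, if $x$ and $x'$ first differ at $q$, then by coherence we may assume $x_q\prec x'_q$, and then $\ell_q(x)\le\ell_q(x')-f(x'_1,\dots,x'_q)$.

Let $h=\max_x|\mathcal F^x|$. All the boxes lie in the simplex of nonnegative vectors with sum at most $h$. Comparing volumes gives
\[
\frac{h^M}{M!}\ge\sum_x|\mathcal F_x|^M\ge(M!)^{t-1}\sum_x|\mathcal G_x|=(M!)^{t-1}|\mathcal G|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hasfork}
Every labeling of $E(H)$ with $K$ labels has a fork.
\end{lemma}
\begin{proof}
Let $T_0=1$ and $T_i=2^{s/2}K^{-(2M_i+1)}T_{i-1}$. We show by induction that every copy of $H_i$ has a coherent set of at least $T_i$ exits. This is clear for $i=0$.

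Let $i\ge1$ and $M=M_i$. In each part of the copy, choose a coherent set of at least $T_{i-1}$ exits. At least $T_{i-1}^M$ runs use only chosen exits. Among them, at least $T_{i-1}^MK^{-(2M^2+M)}$ have identically labeled combs. Each of the latter gives an $Ms$-list, formed by the end of its spine and its concatenated anchor lists.

These lists are distinct and form a coherent set. To see this, consider two of the runs, which first differ at index $q$. Their $q$-th exits belong to the same coherent set. So the first differing anchors are comparable, and the ends of these two exits agree up to the smaller one, say $a$. An anchor $b\preceq a$ of the copy lies either in this $q$-th part or in an earlier part, where the two runs use the same exit. In both cases, the two paths from $c(b)$ have the same trace until they leave the part of $b$. They then follow corresponding edges of identically labeled combs.

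Since $M!\ge2^{M/2}$, Lemma~\ref{lem:select} gives a coherent set of at least $T_i$ exits. This completes the induction.

We have $\sum_{i\le n}M_i=d2^d$, so $\sum_{i\le n}(2M_i+1)\le6dn$. Therefore
\[
\log T_n\ge\frac{sn}2-6d^2n\ge\frac{sn}4>dsL.
\]
The $s$ ears of an exit have only $2^{dsL}$ labelings. So a coherent set of exits of $H_n$ has two members, with ends $z$ and $z'$, whose ears are labeled identically. Let $a\prec a'$ be their anchors at the first difference, where $a$ belongs to the exit with end $z$. Let $P$ descend from $c(a)$ to $z$ and follow the ear to $a$. Let $Q$ descend from $c(a)$ to $z'$ and follow the ear to $a'$. These paths have the same trace, and $a\prec c(a)\prec a'$. So they form a fork.
\end{proof}

\subsection{Bounding the expansion}

The number $s$ of anchors per exit grows with $K$. However, the ears hide the anchors up to distance $L$, and $s$ is only polylogarithmic in $L$.

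\begin{lemma}\label{lem:sub-reach}
For $r\ge1$ we have $\sr_r(H)=O\bigl(\sqrt r\log^4(r+1)\bigr)$, where the implied constant does not depend on $d$.
\end{lemma}
\begin{proof}
We may assume $r\ge2$. We first define a \emph{height} $\eta$, which changes by $1$ along every edge. Anchors have height $0$, and the height increases along each ear up to the value $L$ at the exit ends of $H_n$. It then increases by $1$ at each step backwards along a comb or along a path $c_1\dots c_s$. This is well defined, because all exit ends of a copy $C$ get the same height $\eta(C)$. Indeed, if $C$ is a copy of $H_j$ and $C'$ is a part of $C$ from round $q$, then
\begin{equation}\label{eq:height}
\eta(C')=\eta(C)+(M_j+q)M_j+1>\eta(C)+M_j^2.
\end{equation}
Every vertex of $C$ other than an anchor has height at least $\eta(C)$.

If $v$ is an internal vertex of an ear, then $|R_r(v)|\le2$. So let $v\in V(H_n)$, and let $C_i\subseteq\dots\subseteq C_n$ be the copies containing $v$, where $C_j$ is a copy of $H_j$. An exit of a part of $C_j$ is \emph{pending at level $j$} if $v$ lies behind it. At most one exit from each round is pending at level $j$. If $j>i$, these rounds precede the round of $C_{j-1}$.

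An ancestor of $v$ lies on the spine of $v$ (if $i\ge1$), in $C_0$ (if $i=0$), or in a part with a pending exit. The first two cases contribute at most one non-anchor and at most $s$ anchors to $R_r(v)$. By Fact~\ref{fact:exit}, every other member of $R_r(v)$ is listed in a pending exit.

\begin{claim}
The set $R_r(v)$ contains $O(\sqrt r\log r)$ ends of pending exits.
\end{claim}
\begin{clproof}
The heights in $R_r(v)$ differ by at most $2r$. By \eqref{eq:height}, the ends pending at level $j$ have heights at least $M_j$ apart. So this level contributes at most $\min\{M_j,2r/M_j+1\}\le\sqrt{2r}+1$ ends.

Suppose that several levels contribute, and let $j<j'$ be the lowest and the highest. An end pending at level $j$ has height greater than $\eta(C_j)$. An end pending at level $j'$ has height less than $\eta(C_{j'-1})$. By \eqref{eq:height}, we get $\sum_{j<h<j'}M_h^2\le2r$. By Fact~\ref{fact:ruler}, the intermediate levels contribute at most $\sum_{j<h<j'}M_h=O(\sqrt r\log r)$ ends.
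\end{clproof}

It remains to count anchors. A path from $v$ to an anchor other than $v$ contains a whole ear, so we may assume $r\ge L$. Then $d=O(\log r)$. Let $j_0\ge0$ be the least integer with $\sum_{j_0<h\le n}M_h^2\le r$. By Fact~\ref{fact:ruler}, $n-j_0\le\sqrt r$. Put $\nu=\lfloor r/L\rfloor$ and $j_1=j_0-1-\sigma\nu$.

\begin{claim}
If $j_1\ge i$, then no anchor of $C_{j_1}$ belongs to $R_r(v)$.
\end{claim}
\begin{clproof}
Suppose that a path $P$ witnesses that such an anchor belongs to $R_r(v)$. All vertices of $P$ have height at most $r$. By \eqref{eq:height} and the choice of $j_0$, we have $\eta(C_{j_0-1})>r$. So all vertices of $P$ in $C_{j_0-1}$, including $v$, are anchors.

Distinct anchors are at distance at least $2L$, so $P$ has fewer than $\nu$ internal anchors. Hence $P$ avoids one of the $\nu$ disjoint sets $C_{j+\sigma}\setminus C_j$, where $j=j_1,j_1+\sigma,\dots,j_0-1-\sigma$. Fix this $j$, and let $y$ be the first vertex of $P$ after $v$ that lies in $C_j$.

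The subpath strictly between the anchors $v$ and $y$ is nonempty. It consists of descendants of $v$ outside $C_{j+\sigma}$, so it lies behind a single exit of $C_{j+\sigma}$. All neighbors of an anchor are its descendants. By Fact~\ref{fact:exit}, this exit lists both $v$ and $y$, contradicting Fact~\ref{fact:one}.
\end{clproof}

Let $t=\min\{n,n-j_1\}$. Apart from at most $s$ anchors of $C_0$, the anchors in $R_r(v)$ are thus listed in exits pending at the $t$ highest levels. Since $M_{n+1-h}=M_h\le2h$ for $h\in[n]$, Fact~\ref{fact:ruler} shows that $R_r(v)$ contains at most $s+4st\log(2t)$ anchors.

If $r\le L^2$, then $\nu\le\sqrt r$ and $t\le(\sigma+1)\sqrt r+1$. If $r>L^2$, then $t\le n\le5d(\sqrt r+1)$. In both cases $t=O(\sqrt r\log r)$. As $s=O(\log^2r)$, the number of anchors is $O(\sqrt r\log^4r)$.
\end{proof}

\ThmSub*
\begin{proof}
Choose $d\ge7$ with $2^d\ge k^{p+1}$. By Lemma~\ref{lem:hasfork}, we can apply Lemma~\ref{lem:fork} to $H$. Let $G_1$ be the resulting graph, and let $G=G_1^{[p]}$. Then $\pi(G)>k$. The other properties follow from Fact~\ref{fact:ears} and Lemmas~\ref{lem:reach} and~\ref{lem:sub-reach}.
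\end{proof}

\section{Applications}\label{sec:app}

\subsection{Linear layouts}

\CorLay*
\begin{proof}
Graphs with a $1$-queue layout are planar \cite{HR}, and so are graphs with a $2$-stack layout \cite{BK}. Every planar graph $G$ satisfies $\pi(G)\le768$ \cite{DEJWW}. For $q\ge2$ and for $s\ge3$, Theorem~\ref{th:linear} shows that there is no bound.
\end{proof}

\subsection{Graphs of large girth}

\CorGirth*
\begin{proof}
Let $c$ be the constant of Theorem~\ref{th:sublinear}. Let $\mathcal C$ consist of the graphs $G$ with $\nabla_r(G)\le c\sqrt r\log^4(r+1)$ for all $r\ge1$. This class is closed under taking subgraphs. Apply Theorem~\ref{th:sublinear} with $p=\max\{2,g\}$ and arbitrary $k$.
\end{proof}

\end{document}
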